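# The Approximation Threshold for Equilibria of Simultaneous Contests with Equal Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** In simultaneous contests with equal sharing, players choose which prizes to compete for, and a prize is worth less when more players win it. Exact equilibria of these games are intractable. We determine how well they can be approximated, measuring each player's regret in units of the largest loss that one additional rival can cause her. For a class of prize functions that contains the usual sharing rules and the affine functions, the threshold is exactly $1/2$. A well-supported equilibrium with regret $1/2+\epsilon$ can be found in polynomial time. Regret $1/2-\epsilon$ is hard for PromiseUEOPL under quasi-polynomial reductions. The same threshold holds for pure equilibria when every further rival does at most half the damage of the first. For linear congestion games and the usual multiplicative approximation, we compute $(3/2+\epsilon)$-approximate well-supported equilibria and prove hardness for every factor below $\sqrt2$, for mixed and pure equilibria alike.

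**Keywords:** contest theory · congestion games · approximate equilibria · computational complexity

## 1 Introduction

Consider news outlets that compete for several audiences. Each outlet chooses an editorial strategy, each strategy appeals to some of the audiences, and an audience divides its attention among the outlets that appeal to it. Elkind, Ghosh and Goldberg [14] model such situations as simultaneous contests with equal sharing. They show that finding a pure equilibrium is PLS-complete and finding a mixed one is (PPAD∩PLS)-complete. They also show that better responses reach an additive approximate equilibrium in pseudo-polynomial time.

This leaves open how close to equilibrium one can get in polynomial time. An additive error common to all players does not settle the matter, because an error that is negligible for a national broadcaster may exceed the whole revenue of a local paper. Each player should be nearly satisfied on her own scale. We take that scale to be her *exposure*, the most that one additional rival can cost her.

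### 1.1 Our Results

We call a mixed profile an $\epsilon$-equilibrium if every action that a player uses is within $\epsilon$ times her exposure of a best response. Our main result, Theorem 1, is that the complexity of finding one changes at $\epsilon=1/2$.

Above $1/2$ there is a polynomial-time algorithm for all prize functions whose successive drops are completely monotone. These include the three examples in [14] and the affine functions. The algorithm rests on an inequality for the average of Rosenthal's potential and its nonatomic counterpart. Below $1/2$ the problem is as hard as following a verifiable line of exponential length. This holds already for affine prizes, and for prizes of the form $V/(K+k)$ with $k$ winners.

For *steep* prize functions, the threshold for pure equilibria is also $1/2$. In particular, with the fixed total prizes $V/k$ of [14], we find a pure profile in which no player can gain more than a $1/4+\epsilon$ fraction of the largest total prize available to her.

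Both sides carry over to the multiplicative approximation that is standard for linear congestion games. We obtain an algorithm for well-supported equilibria at factor $3/2+\epsilon$, and hardness below $\sqrt2$. For pure equilibria, the best factor computable in polynomial time therefore lies between $1.414$ and the $1.61$ of [20], under our hardness assumption.

Section 2 defines the model, Section 3 presents the algorithm, and Section 4 the lower bound. Full proofs are in the appendix.

### 1.2 Related Work

Equal-sharing contests are congestion games [21], and with fixed total prizes they are market sharing games [17]. Exact pure equilibria of congestion games are PLS-complete [15], even with linear latencies [1]. Exact mixed equilibria are (PPAD∩PLS)-complete [8], even in linear network games [3].

Skopalik and Vöcking [24] prove that pure equilibria are inapproximable for general latencies, using latencies with very large jumps. Chien and Sinclair [12] give an approximation scheme for symmetric games with bounded jumps. For asymmetric linear games, Caragiannis et al. [11] achieve the factor $2+\epsilon$. Ravindran Vijayalakshmi and Skopalik [20] improve it to $1.61+\epsilon$ by modifying the costs that players see. Our algorithm takes its division of players into blocks from [11] and the use of modified payoffs from [20]. Measuring regret against the influence of one player is familiar from Lipschitz games [6,18].

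The lower bound uses standard algebraic PCP tools [4,7,23] and the line-point test [5,19]. Gates with geometrically decreasing weights go back to [22,24], and we treat undetermined gate values as in [13]. The starting problem, Sink-of-Verifiable-Line, is hard under subexponentially secure obfuscation and injective one-way functions [10]. It is closely tied to the class UEOPL [16].

## 2 General Model and Approximate Equilibria

There are $n$ players and $m$ contests. Each player has an explicit list of actions. Action $a$ wins a set $S_a$ of contests and has a cost $c(a)$; in the *budget model* all costs are zero. If $k$ players win contest $j$, each receives $v_j(k)$, where $v_j$ is non-increasing and $v_j(1),\dots,v_j(n+1)$ are given rationals. For a mixed profile, $u_i(a)$ is the expected prize minus the cost when player $i$ plays $a$ against the others.

The single-activity games of [14] have this form. So do congestion games, with $v_j$ the negated latency.

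**Definition 1 (Prize Functions).** The *drops* of $v$ are $d(k)=v(k)-v(k+1)$. We call $v$ *regular* if $d(k)=\int_0^1(1-t)^{k-1}\,d\nu(t)$ for a finite non-negative measure $\nu$. We call $v$ *steep* if $d(k)\le d(1)/2$ for all $k\ge2$.

Affine functions, $V/(K+k)$ and $V/k^\gamma$ are regular. The functions $V/k$ and $V/\sqrt k$ are also steep. In both classes the first drop is the largest.

Let $\lambda_j$ be the first drop of $v_j$, or $0$ if only one player can win $j$. Write $\lambda(S)=\sum_{j\in S}\lambda_j$.

**Definition 2 ($\epsilon$-Equilibrium).** The *exposure* of player $i$ is $\Lambda_i=\max_a\lambda(S_a)$, over her actions. A profile is an *$\epsilon$-equilibrium* if $u_i(a')-u_i(a)\le\epsilon\Lambda_i$ for every player $i$, every $a$ in her support and every $a'$.

**Definition 3 ($\alpha$-Approximate Equilibrium).** A *linear congestion game* has affine latencies with non-negative coefficients. A profile is an *$\alpha$-approximate equilibrium* if every action in a player's support has expected cost at most $\alpha$ times that of each of her other actions.

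Both notions are well-supported. For pure profiles the second is the usual approximate pure equilibrium.

**Definition 4 (LINE).** The input is a string $x_0$ and two circuits. It is promised that there are strings $x_1,\dots,x_{2^\kappa-1}$ such that the first circuit maps $(t,x_t)$ to $x_{t+1}$, and the second accepts $(t,x)$ if and only if $x=x_t$. The task is to find $x_{2^\kappa-1}$.

This is Sink-of-Verifiable-Line. It is PromiseUEOPL-hard: given a unique line with increasing potential, let $x_t$ be its last vertex of potential at most $t$.

**Theorem 1.** *Suppose that LINE cannot be solved in quasi-polynomial time. Then $\epsilon$-equilibria of games with regular prize functions can be computed in polynomial time for every fixed $\epsilon>1/2$, and for no fixed $\epsilon<1/2$. The same holds for pure $\epsilon$-equilibria of games with steep prize functions.*

Theorem 1 follows from Theorems 2 and 3 below.

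## 3 Above the Threshold: A Polynomial-Time Algorithm

**Theorem 2.** *Given $\eta\in(0,1)$ and a game with regular prize functions, one can compute, in time polynomial in the input size and $1/\eta$, a profile with*
$$u_i(a')-u_i(a)\le\tfrac12\lambda(S_{a'})+\eta\Lambda_i$$
*for every $i$, every $a$ in her support and every $a'$. If the prize functions are steep instead, one can compute a pure such profile.*

### 3.1 An Auxiliary Potential

Fix one contest, with prize function $v$ and first drop $\lambda$. Let $x_i$ be the probability that player $i$ wins it, let $|x|=\sum_ix_i$, and let $W$ be the random number of winners. Rosenthal's potential is $\Phi(x)=\mathbb E\sum_{k\le W}v(k)$. It is multilinear, and $\pi_i(x)=\partial_i\Phi(x)$ is the expected prize of $i$ when she wins.

If $v$ is regular, let $g$ be the piecewise-linear function with $g(k)=v(k+1)$ at integers, and put
$$\Psi(x)=\tfrac12\Phi(x)+\tfrac12\int_0^{|x|}g(s)\,ds .$$
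The integral is the potential of the corresponding nonatomic game [9]. If $v$ is steep, let $\Psi$ be Rosenthal's potential for the prize function obtained by lowering $v(1)$ by $\lambda/2$.

**Lemma 1.** *For all $x,y\in[0,1]^n$:*

(a) $\pi_i(x)-\lambda/2\le\partial_i\Psi(x)\le\pi_i(x)$;

(b) $\Phi(y)-\Phi(x)-\frac\lambda2\sum_i(y_i-x_i)^+\le\langle\nabla\Psi(x),y-x\rangle$.

*In the steep case, (b) is claimed only for $x,y\in\{0,1\}^n$.*

Part (a) says that a stationary point of the auxiliary potential is a $1/2$-equilibrium. Part (b) says that it stays stable when many players move: they cannot raise Rosenthal's potential by more than $\lambda/2$ per entry into a contest. Hence small players cannot set off a cascade of moves by ever larger ones.

### 3.2 The Algorithm

Contests with $\lambda_j=0$ are absorbed into the costs, and players with $\Lambda_i=0$ are given a best action. Let $\hat u_i(a)$ be the utility of $a$ without rivals. Delete every action with $\hat u_i(a)<\max_b\hat u_i(b)-n\Lambda_i$. Scale the game so that $\max_i\Lambda_i=1$, and set
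$$\Gamma=\lceil 36mn^2/\eta^2\rceil,\qquad\theta_r=\Gamma^{-r},\qquad N_r=\{i:\theta_r<\Lambda_i\le\theta_{r-1}\}.$$
Let $K=\Gamma$ in the regular case and $K=1$ in the steep case.

Start from any pure profile and run phases $r=0,1,\dots$ up to the last non-empty block. In phase $r$ the contests in $L_r=\{j:\lambda_j>\theta_r\}$ are *large*, and the objective is
$$\Theta_r=\sum_{j\in L_r}\Phi_j+\sum_{j\notin L_r}\Psi_j-(\text{total expected cost}).$$
A player $i\in N_r\cup N_{r+1}$ shifts probability $1/K$ from an action $a$ in her support to an action $a'$ whenever this raises $\Theta_r$ by more than
$$\frac1K\Big(\tfrac12\lambda(S_{a'}\cap L_r)+\tau_i\Big),\qquad
\tau_i=\begin{cases}\eta\Lambda_i/3&i\in N_r,\\ \theta_{r+1}&i\in N_{r+1}.\end{cases}$$
The phase ends when no such step exists.

The next lemma shows that a block hardly moves in the second of its two phases, so it hardly disturbs the blocks that have already finished.

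**Lemma 2.** *Let $\mu_i$ be the total probability shifted by $i\in N_r$ during phase $r$. Then $\sum_{i\in N_r}\mu_i\Lambda_i\le9mn^2\theta_r/\eta$.*

**Corollary 1.** *The following can be computed in time polynomial in the input size and $1/\epsilon$:*

(a) *a $(3/2+\epsilon)$-approximate equilibrium of a linear congestion game;*

(b) *for prizes $V_j/k$, a pure profile in which no player can gain more than $(1/4+\epsilon)\max_a\sum_{j\in S_a}V_j$, the maximum being over her actions.*

## 4 Below the Threshold: Hardness

**Theorem 3.** *Fix $\epsilon<1/2$ and $1\le\alpha<\sqrt2$. Instances of LINE of size $N$ reduce in time $2^{\operatorname{polylog}N}$ to each of the following problems.*

(i) *Find an $\epsilon$-equilibrium of a budget game whose prize functions are all multiples of $v$. Here $v$ is any efficiently computable positive function, possibly depending on $n$, with $d(1)=1$ and $1/2\le d(k)\le1$ for $k\le n$.*

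(ii) *Find an $\alpha$-approximate equilibrium of a linear congestion game.*

Admissible choices of $v$ include $2n+2-k$, a multiple of $1/(3n+k)$, and a steep function with drops $1,\frac12,\frac12,\dots$. Pure equilibria always exist, so both statements also apply to pure profiles.

*Proof Sketch for Theorem 3.* The basic gadget is a chain of layers whose weights grow slowly. A player either *rests* on her own resources at cost $\rho$, or *fires* onto resources of the layer below. Firing costs $1$ if their owners have left and $2$ otherwise. With $\rho=3/2$ in case (i), or $\rho\approx\sqrt2$ in case (ii), she must fire if the owners have left. If they have not, she must rest, unless others have fired onto her own resources.

The players of a layer are indexed by possible entries of an algebraic encoding of $x_t$. A low-degree test shows that false entries can hardly support one another. So the chain carries the true encoding from very light players to very heavy ones, and carries almost nothing else.

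We use one chain for each bit of a counter. Heavy players store the high bits and determine which $x_t$ the later chains accept. Light players read the counter value $T$, compute $x_{T+1}$, and feed it to the bottom of the chains. This forces a zero bit to be one, so the counter must be at its maximum. ∎

## 5 Conclusion and Future Work

We located the point at which equilibria of equal-sharing contests become hard to approximate on each player's own scale. Several questions remain. Our lower bound does not cover games in which all prizes are $V_j/k$, so Corollary 1(b) may be improvable. For linear congestion games, the gap between $\sqrt2$ and $3/2$ is open, as is whether pure equilibria can reach $3/2$. It would also be interesting to obtain the lower bound from PLS or PPAD∩PLS, or by a polynomial-time reduction. Our argument uses the uniqueness of $x_t$ in an essential way.

## A Omitted Proofs

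### A.1 From Section 3

*Proof (Lemma 1).* **Steep case.** Let $v'$ be the lowered prize function. Part (a) holds because $v-\lambda/2\le v'\le v$.

For (b), suppose that $x$ has $k$ winners, of whom $a$ leave, while $b$ others enter. The right side is $bv'(k+1)-av'(k)$. If $k=0$, the left side is at most $b(v(1)-\lambda/2)=bv'(1)$. If $k\ge1$, then $v(k+1)\le v'(k)\le v(k)$, so concavity gives $\Phi(y)-\Phi(x)\le(b-a)v'(k)$. It remains to note that $v'(k)-\lambda/2\le v'(k+1)$.

**Regular case.** Both claims are linear in $v$ and trivial for constant $v$. A regular $v$ is a constant plus a non-negative mixture of the functions $((1-t)^{k-1}-1)/t$, with $t=0$ as a limit. So we may take $v(k)=(1-t)^{k-1}$ and $\lambda=t\in(0,1]$.

Let $P=\prod_i(1-tx_i)$, and let subscripts on $P$ denote omitted factors. Then $\Phi=(1-P)/t$, $\pi_i=P_i$ and $\partial_i\Psi=(\pi_i+g(|x|))/2$. Thus (a) is equivalent to
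$$\pi_i-t\le g(|x|)\le\pi_i.\tag{1}$$
Since $g$ is convex and non-increasing, Jensen's inequality gives $\pi_i\ge g(|x|-x_i)\ge g(|x|)$.

For the other bound, put $h=g+t$. If $|x|\le1$, then $h(|x|)\ge1\ge\pi_i$. Otherwise, note that $h(1)=1$. On $(k,k+1)$ we have $h\ge(1-t)^{k+1}+t\ge(1-t)^k$, so $h'=-t(1-t)^k\ge-th$. Hence $h(|x|)\ge e^{-t(|x|-1)}\ge\pi_i$.

For (b), let $\Delta=y-x$. We must show that
$$D=2(\Phi(y)-\Phi(x))-\sum_i\pi_i\Delta_i-t\sum_i\Delta_i^+-g(|x|)\sum_i\Delta_i\le0 .$$
For fixed $x$, $D$ is affine in $y_i$ on $[0,x_i]$ and on $[x_i,1]$. So we may assume $y_i\in\{0,x_i,1\}$ for all $i$. We now fix $y$ and modify $x$, as in pipage rounding [2].

Suppose $x_e<y_e=1$ and $x_l>y_l=0$. Raise $x_e$ and lower $x_l$ at unit speed for time $s^*=\min(1-x_e,x_l)$. The last term of $D$ does not change. The derivative of the first two terms with respect to $x_i$ is $-P_i+t\sum_{k\ne i}\Delta_kP_{ik}$. Subtracting this expression for $l$ from that for $e$, and adding $t$ for the third term, gives
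$$\frac{dD}{ds}=t\big(1-P_{el}+(x_e-x_l)\zeta\big),\qquad\zeta=t\sum_{k\ne e,l}\Delta_kP_{elk}.$$
Both $P_{el}$ and $\zeta$ are constant during the move.

Consider independent events with probabilities $tx_k$, $k\ne e,l$. The probability that exactly one occurs is at most the probability that some occurs. Hence
$$\zeta\ge-\sum_{k\ne e,l}tx_kP_{elk}\ge-(1-P_{el}).$$
The time average of $x_e-x_l$ equals $x_e-x_l+s^*=\min(1-x_l,x_e)$ in terms of the initial values, and this lies in $[0,1]$. So the move does not decrease $D$.

Each move makes one more coordinate of $\Delta$ zero, so we may assume that all $\Delta_i$ have the same sign. The multilinear function $\Phi$ has non-positive mixed derivatives, so it is concave along $\Delta$. Therefore $D\le\sum_i(\pi_i-g(|x|))\Delta_i-t\sum_i\Delta_i^+$, which is non-positive by (1). ∎

*Proof (Lemma 2).* Write $\sigma$ for a profile and $\Theta$ for the objective in which every contest uses $\Psi_j$. We need two bounds.

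First, $\pi_i$ and $\partial_i\Psi_j$ lie in $[v_j(1)-n\lambda_j,\,v_j(1)]$. So the derivative of $\Theta$ or $\Theta_r$ with respect to $\sigma_i(a)$ lies in $[\hat u_i(a)-n\Lambda_i,\,\hat u_i(a)]$. After the deletions,
$$\text{the derivatives for two actions of player $i$ differ by at most }2n\Lambda_i.\tag{2}$$

Second, $K$ times the change of $\Theta$ in one step differs from the corresponding directional derivative by at most $\Lambda_i/\Gamma$. In the regular case this holds because $\partial_i\Psi_j$ is $(\lambda_j/2)$-Lipschitz in $x_i$. In the steep case the difference is zero.

Let $\sigma$ and $\sigma'$ be the profiles at the start and end of phase $r$. Let $x^j$ and $y^j$ be their winning probabilities for contest $j$. The total probability that $i$ shifts into actions containing $j$ is at least $(y_i^j-x_i^j)^+$. Summing the step condition therefore gives
$$\Theta_r(\sigma')-\Theta_r(\sigma)\ge\sum_{j\in L_r}\frac{\lambda_j}2\sum_i(y^j_i-x^j_i)^++\frac\eta3\sum_{i\in N_r}\mu_i\Lambda_i .$$
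Apply Lemma 1(b) to each large contest. For any other contest, each partial derivative of $\Psi_j$ varies by at most $n\lambda_j$, so $\Psi_j$ differs from its linearization by at most $n^2\theta_r$. Hence
$$\frac\eta3\sum_{i\in N_r}\mu_i\Lambda_i\le\langle\nabla\Theta(\sigma),\sigma'-\sigma\rangle+mn^2\theta_r .$$

By (2), a player in $N_{r+1}$ contributes at most $2n\theta_r$ to the inner product. A player in $N_r$ can win no contest that was large in phase $r-1$. At the end of that phase she therefore had no step raising $\Theta$ by more than $\theta_r/K$. So she contributes at most $\theta_r+\Lambda_i/\Gamma\le2\theta_r$. The right side is at most $3mn^2\theta_r$. ∎

*Proof (Theorem 2).* By (2), $\Theta_r$ rises by at most $2n^2\theta_{r-1}$ in phase $r$. Each step raises it by more than $\theta_{r+1}/K$, so a phase has at most $2n^2\Gamma^2K$ steps. The number of phases is polynomial in the input size. All probabilities are multiples of $1/K$, so the objective can be evaluated exactly in polynomial time. When $K=1$ the profile stays pure.

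Let $i\in N_r$, and let $a$ be in her support at the end of phase $r$. By Lemma 1(a), a step from $a$ to $a'$ would raise $\Theta_r$ by at least
$$\tfrac1K\big(u_i(a')-u_i(a)-\tfrac12\lambda(S_{a'}\setminus L_r)\big).$$
No step is available, so $u_i(a')-u_i(a)\le\frac12\lambda(S_{a'})+\eta\Lambda_i/3$.

Player $i$ does not move again. When another player $k$ shifts probability $\mu$, each $u_i(a)$ changes by at most $\mu\Lambda_k$. By Lemma 2, the remaining moves of $N_{r+1}$ change it by at most $9mn^2\theta_{r+1}/\eta$. All later blocks together change it by at most $n\theta_{r+1}$. The sum is at most $12mn^2\theta_{r+1}/\eta\le\eta\theta_r/3\le\eta\Lambda_i/3$. This proves the bound for undeleted $a'$.

A deleted action is always worse than the maximizer of $\hat u_i$ by at least $\Lambda_i$, so the bound holds for it too. ∎

*Proof (Corollary 1).* For (a), let $c_i^*$ be the least cost of an action of $i$ without rivals. That action never costs more than $nc_i^*$, so we may delete all actions that cost more than $nc_i^*$ without rivals. Then $\Lambda_i\le nc_i^*$. The cost of any $a'$ is at least $\max(\lambda(S_{a'}),c_i^*)$, so Theorem 2 with $\eta=\epsilon/n$ gives the claim. For (b), use the steep case and $\lambda_j\le V_j/2$. ∎

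### A.2 From Section 4

"Small" will mean of size $2^{\operatorname{polylog}N}$. We use the following form of the line-point test.

**Theorem 4 ([19]).** *There is a constant $\tau>0$ with the following property. Let $\gamma>\gamma_0>(d/q)^\tau$. Suppose $A:\mathbb F_q^k\to\mathbb F_q$ agrees with an assignment of degree-$d$ polynomials to lines with probability at least $\gamma$, over a random point and a random line through it. Then $A$ agrees with some polynomial of total degree at most $d$ on at least a $\gamma-\gamma_0$ fraction of the points.*

**Lemma 3 (Encoding).** *Fix $\delta>0$. From an instance of LINE one can construct in quasi-polynomial time:*

- *a prime field $\mathbb F$ of size $q=\operatorname{polylog}N$ and a small vector space $Z$ over it;*
- *small sets $U$ of views and $\Omega$ of positions, and a map $z:U\times\Omega\to Z$;*
- *a small set of labels $\xi:\Omega\to\mathbb F$.*

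*For each $t$ there is a polynomial $f_t:Z\to\mathbb F$ of degree at most $\delta q$, and each view has a set of $t$-legal labels. The* true *label $\omega\mapsto f_t(z(u,\omega))$ of $u$ is $t$-legal; all other labels are called* false*. Moreover:*

(a) *Each point has the same number $D\ge1/\delta$ of preimages under $z$. For every $\psi:Z\to[0,1]$, the variance over $u$ of $\mathbb E_\omega\psi(z(u,\omega))$ is at most $\delta$.*

(b) *In quasi-polynomial time one can decide legality given $t$, compute $f_t$ from $(t,x_t)$, and compute $x_t$ from $f_t$.*

(c) *For every $A:Z\to\mathbb F$,*
$$\mathbb E_u\ \max_{\xi\text{ false and }t\text{-legal for }u}\ \Pr_\omega[\xi(\omega)=A(z(u,\omega))]\le\delta .$$

*Proof.* **The polynomial.** Write the verifying circuit, with $t$ fixed, as a 3CNF formula whose variables are indexed by $\{0,1\}^p$, $p=O(\log N)$. Set unused variables to zero. The formula has exactly one satisfying assignment, and this assignment contains $x_t$.

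Let $M=3p+3$. Encode the clause "variable $y^l$ has value $b_l$ for some $l\le3$" as $y=(y^1,y^2,y^3,b_1,b_2,b_3)\in\{0,1\}^M$. Add the clauses $(y^1,y^1,y^1,0,1,1)$, which force Boolean values below. Let $C_t$ be the multilinear extension of the indicator of the clause set. Define the operators
$$\mathrm{Lin}_i\,h=(1-y_i)\,h|_{y_i=0}+y_i\,h|_{y_i=1}.$$

Let $Z=\mathbb F^{M+1}$. For a polynomial $f(y_0,y)$ write $f^{(i)}=f(i,\cdot)$ and $G=f^{(M+1)}$. Let $\mathcal L_i$ be the Lagrange basis on $\{0,\dots,M+1\}$. Consider the identities
$$\begin{aligned}
&f(y_0,y)=\textstyle\sum_{i=0}^{M+1}\mathcal L_i(y_0)f^{(i)}(y),\\
&G(y)=G(y^1,0),\qquad G=\mathrm{Lin}_iG\quad(i\le p),\\
&f^{(0)}(y)=C_t(y)\textstyle\prod_{l\le3}\big(G(y^l,0)-b_l\big),\\
&f^{(i)}=\mathrm{Lin}_if^{(i-1)}\quad(1\le i\le M),\qquad f^{(M)}=0 .
\end{aligned}$$
The second line makes $G$ the multilinear extension of an assignment of field elements to the variables. This assignment determines $f$. The polynomial $f^{(M)}$ is the multilinear extension of $f^{(0)}$ from the cube, so it vanishes exactly when the assignment satisfies all clauses. Hence exactly one polynomial $f_t$ satisfies the identities, and its degree is at most $3M$.

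**Views and labels.** At a point $Y\in Z$, the identities involve the values of $f$ at $R=O(M)$ points $Y_1,\dots,Y_R$. Let $c_Y$ be the curve of degree less than $R$ with $c_Y(l)=Y_l$. Put $d=3MR$, and let $q$ be a prime that is a sufficiently large polynomial in $M/\delta$.

A view is $u=(Y,e_1,e_2)\in Z^3$. A position is $\omega=(s,\beta_1,\beta_2)\in\mathbb F^3$ with $\beta_2\ne0$. Set
$$z(u,\omega)=c_Y(s)+\beta_1e_1+\beta_2e_2 .$$
The labels are the trivariate polynomials of degree at most $d$. A label $\xi$ is $t$-legal for $u$ if the values $\xi(l,0,0)$, substituted for $f(Y_l)$, satisfy the identities at $Y$. The true label is legal, and (b) is immediate.

For fixed $\omega$, the point $z(u,\omega)$ is uniform. For two positions, the points are independent unless the pairs $(\beta_1,\beta_2)$ are proportional, which has probability $1/q$. This gives (a).

**Soundness.** Let $\mathcal F$ be the set of polynomials of degree at most $d$ that agree with $A$ on at least a $\delta/12$ fraction of $Z$. Two of them agree on at most a $d/q$ fraction, so inclusion-exclusion gives $|\mathcal F|\le24/\delta$. Call a point *explained* if $A$ agrees there with a member of $\mathcal F$. Obtain $A'$ from $A$ by replacing its values at explained points with $y_0^{d+1}$. Every polynomial of degree at most $d$ then agrees with $A'$ on at most a $\delta/12+(d+1)/q<\delta/6$ fraction.

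Fix a false legal label $\xi_u$ for each view that has one. For fixed $Y,s,\beta_2$, the map $\beta_1\mapsto z(u,\omega)$ is a uniformly random parametrized line, degenerate with probability $1/|Z|$. On this line $\xi_u$ has degree at most $d$. By Theorem 4 applied to $A'$, the probability that $\xi_u$ agrees with $A$ at an unexplained point is at most $\delta/3+1/|Z|$.

Now fix $f\in\mathcal F$. If $\xi_u\ne f(z(u,\cdot))$ as polynomials, the two agree on at most a $dR/(q-1)$ fraction of the positions. If they are equal, then $f\ne f_t$ because $\xi_u$ is false, and $f$ satisfies all identities at $Y$ because $\xi_u$ is legal. But $f$ violates some identity as a polynomial, so this happens for at most a $(3d+M+1)/q$ fraction of the points $Y$. Summing over $\mathcal F$ gives (c) when $q$ is large enough. ∎

*Proof (Theorem 3).* **Conventions.** We construct a congestion game. A resource of weight $w$ with $k$ users costs each of them $w\ell(k)$, and actions may also have fixed costs. In case (i) let $\ell(k)=1+v(1)-v(k)$, and in case (ii) let $\ell(k)=k$. In both cases
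$$\ell(1)=1,\qquad\ell(2)=2,\qquad(k+1)/2\le\ell(k)\le k .$$

In case (ii), a fixed cost is a resource that only one action uses. In case (i), a resource of weight $w$ becomes a contest with prize function $wv$. Each action also wins a private contest, whose prize is chosen so that utility equals a large constant minus cost. Private contests add nothing to exposures. With one activity per action, this is a single-activity game in the sense of [14].

Let $\rho=3/2$ in case (i). In case (ii), let $\rho\le3/2$ be a rational in $(\alpha,2/\alpha)$. Let $\eta\le10^{-5}$ be the inverse of a large integer, and put
$$\delta=\eta^7,\qquad C=12/\eta,\qquad J=100/\eta^2 .$$

Every player will have a *scale* $w$. Some of her resources are *incidental*: they serve only to signal to lighter players. We will arrange that

(∗) the incidental resources of an action cost at most $\eta w$ in total.

Each action will then have total weight at most $(1+3\eta)w$, not counting fixed costs. Fix an equilibrium of the required kind. If $\eta$ is small enough in terms of $\epsilon$ or $\alpha$, the equilibrium has the following properties.

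- **(E1)** An action of cost at least $\rho w$ is not played if another costs at most $(1+10\eta)w$.
- **(E2)** An action of cost at least $(2-10\eta)w$ is not played if another costs at most $(\rho+10\eta)w$.
- **(E3)** A played action costs at most $3/2$ times any other action, plus $2w$.

**Gates.** A *wire* consists of $J$ players of a common scale $w$, each with actions *on* and *off*. Its *value* is the expected fraction that is on. A wire has a threshold $\theta\ge60$ and a set of heavier *source* players, some of whose actions are called active. For sources in other wires, the active action is *on*.

Each player of the wire has her own resource of weight $w$. It belongs to her *on* action and, incidentally, to all active actions of the sources. Her *off* action has fixed cost $w\theta/4$.

If the expected number of active sources is $y$, then *on* costs between $w(1+y/2)$ and $w(2+y)$. By (E3), the wire has value $0$ if $y\ge\theta$, and value $1$ if $y\le\theta/10$.

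Taking whole wires as sources and $\theta=J$ gives a NOR gate. It outputs $0$ if some input is $1$, whatever the other inputs are, and outputs $1$ if all inputs are $0$. From it we build NOT, OR and AND. Negating a wire with a suitable threshold gives a *$\gamma$-gate*, which outputs $1$ if its input quantity is at least $\gamma$ and $0$ if it is at most $\gamma/10$. The input quantity will be an average of wire values or an expected number of active sources divided by a normalizer. We always have $\gamma\ge10^{-3}$, and $J$ and $D$ are large enough that $\theta\ge60$.

A family of wires indexed by $(z,b)\in Z\times\mathbb F$ *displays* $f$ if wire $(z,b)$ has value $1$ when $b=f(z)$ and value $0$ otherwise.

**Chains.** A *slot* is a pair $s=(u,\omega)$. A *link* is a triple $e=(s,\omega',s')$ with $s=(u,\omega)$ and $z(s')=z(u,\omega')$. Its upper end is $s$ and its lower end is $s'$. Each slot is the upper end of $E=|\Omega|D$ links and the lower end of $E$ links.

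A chain has layers $h=1,\dots,H$, with $H\ge2$ and scales $w_h=(1+\eta)^h$; put $w_0=1$. For $0\le h\le H$, each link $e$ and each $b\in\mathbb F$, there is a resource $(h,e,b)$ of weight $w_h/E$. Layer $h$ has a player $(h,s,b)$ for each slot $s=(u,\omega)$ and each $b\in\mathbb F$. She has the following actions.

- *Rest* uses the resources $(h,e,b)$ for all links with lower end $s$, and has fixed cost $(\rho-1)w_h$.
- *Fire* $\xi$, for each label with $\xi(\omega)=b$, uses $(h-1,e,\xi(\omega'))$ for all links $e=(s,\omega',s')$. It also uses a *license* shared by all players $(h,s,\cdot)$, and a *ban resource* specific to this action. These two have weight $\eta w_h$ each.

The chain has two families of input wires. For each view $u$ and label $\xi$ there is a *ban wire*. When on, its players use the ban resources of all actions "fire $\xi$" at slots of $u$. For each $(z,b)$ there is a *seed wire*. One player of its negation, when on, uses the resources $(0,e,b)$ for all links whose lower end maps to $z$. All these uses are incidental. The chain is *set to $t$* if the ban wires of $t$-legal labels have value $0$ and the others have value $1$.

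Let $p_h(s,b)$ be the probability that $(h,s,b)$ fires, and let $P_h(z,b)$ be its average over the slots at $z$. Let $P_0(z,b)$ be the probability that the designated seed player is off. The *mass* of a slot is $\sum_bp_h(s,b)$. A player is *true* if $b=f_t(z(s))$ and *false* otherwise, and we split the mass accordingly. A false player has only false labels.

**Claim 1.** *Suppose a chain is set to $t$. Then the average false mass in layer $H$ is at most $\eta^3$. If the seed wires display $f_t$, the average true mass in layer $H$ is at least $1-\eta$.*

*Masses are bounded.* Let $I_h(s,b)$ be the expected number of players of layer $h+1$ on a random resting resource of $(h,s,b)$; in layer $H$ it is zero. Resting costs between $\rho w_h$ and $(\rho+I_h(s,b))w_h$.

Let $C^*$ be the largest mass of any slot in any layer. Then $\sum_bI_h(s,b)\le C^*$ for all $h$ and $s$. At a slot of mass $C^*$, at least $C^*$ players fire with positive probability, so one of them has $I_h\le1$. Her license costs at least $\eta w_hC^*/2$, and resting costs at most $2.5w_h$. By (E3), $C^*\le C$.

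It follows that resting always costs at most $(1.5+C)w_h$. Firing an illegal label costs at least $\eta Jw_h/2=50w_h/\eta$. By (E3), only legal labels are fired.

*False mass is small.* Define the *vacancy* of a label as
$$V_h(u,\xi)=\mathbb E_{\omega'}\,P_{h-1}\big(z(u,\omega'),\xi(\omega')\big).$$
Let $V_h^*(u)$ be its maximum over false legal labels. Suppose that $h\ge2$, or that $h=1$ and the seeds display $f_t$. Then $\sum_bP_{h-1}(z,b)\le C$ for every $z$. Draw a random table with $\Pr[A(z)=b]\ge P_{h-1}(z,b)/C$. Lemma 3(c) gives
$$\mathbb E_uV_h^*(u)\le C\delta.\tag{3}$$

A player of layer $h+1$ can enter a resting resource of a false player only by firing a false label. Regrouping by the upper ends of links and using (3), we get for $h<H$
$$\mathbb E_s\sum_{b\text{ false}}p_h(s,b)I_h(s,b)\le C\,\mathbb E_uV_{h+1}^*(u)\le C^2\delta.\tag{4}$$
For $h=H$ the left side is zero.

If $V_h^*(u)\le\eta$, firing a false label at a slot of $u$ costs at least $(2-\eta)w_{h-1}\ge(2-3\eta)w_h$. By (E2), a false player there fires only if $I_h>10\eta$. By (4), these views contribute at most $C^2\delta/(10\eta)$ to the average false mass. By (3), the other views contribute at most $C^2\delta/\eta$. So the average false mass in layer $h$ is at most $2C^2\delta/\eta\le\eta^3$.

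*True mass propagates.* Suppose the seeds display $f_t$. We show by induction that $\mathbb E_zP_h(z,f_t(z))\ge1-\eta$. This holds for $h=0$.

Assume it for $h-1$. By Lemma 3(a) and Chebyshev's inequality, the true label has vacancy at least $1-2\eta$ for all but a $\delta/\eta^2$ fraction of the views. The false mass in layer $h$ is at most $\eta$ for all but an $\eta^2$ fraction of the slots. At a slot with both properties, firing the true label costs the true player at most
$$(1+2\eta+\eta)w_{h-1}+\eta(1+\eta)w_h+\eta w_h+\eta w_h\le(1+10\eta)w_h .$$
The four terms come from the links, the license, the ban resource and (∗). By (E1) she never rests. This proves Claim 1.

**Reading a chain.** The sources of the next gates are the players of layer $H$, and their firing actions are active. Let $\mu$ be the average mass of that layer. Let $B$ be a $\frac12$-gate and $F$ a $\frac1{20}$-gate on $\mu$.

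We also decode the layer, with $\gamma=10^{-3}$. Let $R(z,b)$ be a $\gamma$-gate on $P_H(z,b)$. Take a point $z$, a line through it, and a polynomial $\varphi$ of degree at most $\delta q$ on that line. For each such triple, apply a $\gamma$-gate to the average of $R(z',\varphi(z'))$ over the points $z'\ne z$ of the line. For each $z$, line and $b$, take the OR of these gates over all $\varphi$ with $\varphi(z)=b$. Let $Y(z,b)$ be a $\gamma$-gate on the average of these ORs over the lines through $z$.

**Claim 2.** *Suppose the chain is set to $t$. Then $Y(z,b)=0$ whenever $b\ne f_t(z)$. If $\mu\ge1/200$, then $Y$ displays $f_t$.*

Call $z'$ *dirty* if $R(z',b)\ne0$ for some $b\ne f_t(z')$. By Claim 1, at most a $10^4\eta^3\le10^{-11}$ fraction of the points are dirty. The lines through $z$ partition the other points. So on all but a $10^{-6}$ fraction of these lines, at most a $5\cdot10^{-5}$ fraction of the points other than $z$ are dirty. On such a line, any $\varphi$ different from $f_t$ has average at most $5\cdot10^{-5}+2\delta\le\gamma/10$, and its gate outputs $0$. This proves the first statement.

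If $\mu\ge1/200$, the average true mass is at least $0.004$. So $R(z',f_t(z'))=1$ for at least a $0.003$ fraction of the points. Then on at least a $\gamma$ fraction of the lines through any $z$, this holds for at least a $\gamma$ fraction of the other points. The gates of the restrictions of $f_t$ to those lines output $1$, so $Y(z,f_t(z))=1$. This proves Claim 2.

**The counter.** Take $\kappa$ chains, with outputs $B_k,F_k,Y_k$. A Boolean circuit with inputs $B_1,\dots,B_{k-1}$ computes the ban wires of chain $k$, so as to set it to
$$t_k=\sum_{i<k}B_i2^{\kappa-i}+2^{\kappa-k}.$$

Let $T=\sum_kB_k2^{\kappa-k}$. A further Boolean circuit reads the wires $B_k$ and $B_k\wedge Y_k(z,b)$. It decodes $x_T$ from the last chain with $B_k=1$, for which $t_k=T$, or uses $x_0$ if $T=0$. If $T<2^\kappa-1$, it computes $x_{T+1}$ and displays $f_{T+1}$ on wires $X(z,b)$. The seed wires of chain $k$ are
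$$Y_k(z,b)\vee\big(\neg F_k\wedge X(z,b)\big).$$
By Lemma 3(b), all these circuits are small.

**Scales.** List the components in the following order. For $k=1,\dots,\kappa$, list the ban circuit of chain $k$, then chain $k$ as a single item, then the gates that read it. Finish with the circuit for $X$ and the seed circuits. Within each circuit, list the wires in topological order.

Let $Q=2^{\operatorname{polylog}N}$ be a sufficiently large bound on $\kappa$, $J$, the number of wires, and the number of players, actions and resources in one layer. None of these depends on the heights of the chains. Give the $i$-th item from the end the scale $Q^{20i}$. For a chain, let its height $H$ be the largest with $w_H\le Q^{20i}$; then $2\le H\le Q^3$.

The game thus has at most $Q^6$ players and at most $Q^6$ resources, and all weights have small bit length. An incidental resource of a player of scale $w$ has weight at most $2w/Q^{20}$. So her incidental resources cost at most $2w/Q^8\le\eta w$, which is (∗). The game can be built in quasi-polynomial time.

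**Decoding an equilibrium.** We show by induction on $k$ that $B_k\in\{0,1\}$, and that $Y_k$ displays $f_{t_k}$ if $B_k=1$. By the induction hypothesis, chain $k$ is set to $t_k$. Let $\mu_k$ be the average mass of its top layer.

If $\mu_k\le1/20$, then $B_k=0$. Otherwise $F_k=1$, and $Y_k$ displays $f_{t_k}$ by Claim 2. The seeds then display $f_{t_k}$, whatever the values of $X$ are. By Claim 1, $\mu_k\ge1-\eta$, and so $B_k=1$.

All inputs of the circuit for $X$ are therefore Boolean and correct. Suppose $T<2^\kappa-1$, and let $k$ be the last index with $B_k=0$. Then $t_k=T+1$, so $X$ displays $f_{t_k}$.

Consider the seeds of chain $k$. Those with $b\ne f_{t_k}(z)$ are $0$, by Claim 2. Those with $b=f_{t_k}(z)$ are $1$: through $Y_k$ if $\mu_k\ge1/200$, and through $X$ otherwise, since then $F_k=0$. So the seeds display $f_{t_k}$, and Claim 1 forces $B_k=1$, a contradiction.

Hence $T=2^\kappa-1$. The wires $Y_\kappa$ display $f_T$, from which we read $x_{2^\kappa-1}$. ∎
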